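\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{intro-main}{Theorem \ref{main}}
\newtheorem*{intro-undec}{Corollary \ref{undecidable}}
\newtheorem*{intro-sym}{Theorem \ref{sym-main}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\HH}{\mathsf H}
\newcommand{\ba}{{\bf a}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SK}{\mathcal S_K}

\begin{document}

\title[Regularity and projective dimension of invariant chains]{Classification of the regularity and projective dimension functions of invariant chains of monomial ideals}
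\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(I_n)$ be an $\Inc$-invariant chain of ideals in polynomial rings with $c$ rows and $n$ columns of variables. Le, Nagel, Nguyen and R\"omer conjectured that the regularity and the projective dimension of $I_n$ are eventually linear in $n$. For chains of monomial ideals over an arbitrary field, we classify these two functions up to linear summands. Each is linear up to a bounded error. The errors that occur are exactly the bounded functions whose superlevel sets record the singularity of a sequence of matrices computable in linear space, and the two errors can be prescribed independently. As a consequence, neither function need be eventually quasi-linear, it is undecidable whether either is eventually linear, and there is no computable bound for the onset of linearity. In characteristic zero, we show that eventual linearity is undecidable even for $\Sym$-invariant chains of squarefree monomial ideals generated in two columns.
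\end{abstract}

\maketitle

\section{Introduction}

Symmetry often makes an infinite family of ideals behave like a finitely generated object. Fix a field $K$ and an integer $c\geq1$, and let
$$R_n=K[x_{i,j}:\ i\in[c],\ j\in[n]],\qquad [n]=\{1,\ldots,n\}.$$
We think of $i$ as a row and of $j$ as a column. An injective map $\pi\colon[m]\to[n]$ acts by $x_{i,j}\mapsto x_{i,\pi(j)}$. A sequence of ideals $I_n\subseteq R_n$ is an \emph{$\Inc$-invariant chain} if $\pi(I_m)\subseteq I_n$ for all strictly increasing $\pi$. It is \emph{$\Sym$-invariant} if this holds for all injective $\pi$. Every such chain is \emph{generated in width $r$} for some $r$, meaning that the images of $I_r$ generate $I_n$ for all $n\geq r$ \cite{Co,HS}. For graded ideals, the Hilbert series of the rings $R_n/I_n$ assemble into one rational function, and $\dim R_n/I_n$ is eventually linear in $n$ \cite{NR,KLS}. The same regular behavior has been predicted for free resolutions.

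\begin{conj}[Le--Nagel--Nguyen--R\"omer \cite{LNNR1,LNNR2}]\label{conj}
For every $\Inc$-invariant chain of proper graded ideals, $\reg R_n/I_n$ and $\pd R_n/I_n$ are eventually linear functions of $n$.
\end{conj}

A linear upper bound for the regularity was proved in \cite{LNNR1}, together with the regularity conjecture for Artinian chains. Most later progress concerns monomial ideals in one row. Murai \cite{Mu} and Raicu \cite{Ra} treated $\Sym$-invariant chains. Le and Nguyen \cite{LN} proved that $\reg(R_n/I_n)/n$ converges, and that the projective dimension is eventually linear for saturated chains. They also asked for a bound on the index from which it is linear. Chains of edge ideals were settled in \cite{HNT} and \cite{HHLNN}, the latter by means of Takayama's formula; see \cite{HKL} for a recent continuation. These papers leave the general case open.

Conjecture \ref{conj} proposes an answer to a basic problem: which functions occur as $n\mapsto\reg R_n/I_n$ and $n\mapsto\pd R_n/I_n$? For the depth of powers of an ideal, the analogous problem was solved in \cite{HNTT}. Here we solve it for $\Inc$-invariant chains of monomial ideals, up to linear summands.

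The answer is computational. Let $\SK$ be the class of sets
$$\{n\geq1:\ \det A_n=0\text{ in }K\},$$
where $(A_n)$ is a sequence of square integer matrices whose sizes and entries can be computed in space $O(n)$; see Section \ref{matrices}. It contains every set whose membership can be decided in space $O(n)$. Throughout, a \emph{linear function} is one of the form $\alpha n+\beta$ with $\alpha,\beta\in\mathbb Z$. We prove

\begin{intro-main}
Let $K$ be any field and let $f,g\colon\mathbb Z_{>0}\to\mathbb Z$. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(a)}] There is an $\Inc$-invariant chain of proper monomial ideals such that $\reg R_n/I_n-f(n)$ and $\pd R_n/I_n-g(n)$ are linear functions of $n\geq1$.
\item[\textup{(b)}] There is such a chain that consists of squarefree monomial ideals and is generated in width $5$.
\item[\textup{(c)}] There are $\alpha,\beta\in\mathbb Z$ such that $f(n)-\alpha n$ and $g(n)-\beta n$ are bounded, and the sets $\{n: f(n)\geq\alpha n+t\}$ and $\{n: g(n)\geq\beta n+t\}$ belong to $\SK$ for all $t\in\mathbb Z$.
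\end{enumerate}
\end{intro-main}

Thus, for monomial ideals, Conjecture \ref{conj} is correct up to a bounded error, but it cannot be repaired by allowing periodicity. For instance, the regularity can exceed a linear function by one exactly when $n$ is prime. Moreover, the chains that satisfy the conjecture cannot be recognized. We call a function \emph{eventually quasi-linear} if, for some modulus, it eventually agrees with a polynomial of degree at most one on each residue class.

\begin{intro-undec}
Let $K$ be any field and let $\lambda\in\{\reg,\pd\}$. Consider $\Inc$-invariant chains generated in width $5$, given by $c$ and a squarefree monomial ideal $I_5\subseteq R_5$.
\begin{enumerate}
\item[\textup{(a)}] No algorithm decides whether $\lambda(R_n/I_n)$ is eventually linear, and none decides whether it is eventually quasi-linear.
\item[\textup{(b)}] No algorithm computes, for those chains for which $\lambda(R_n/I_n)$ is eventually linear, an index from which it is linear.
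\end{enumerate}
\end{intro-undec}

The construction behind Theorem \ref{main} uses the order of the columns. In characteristic zero, a different construction works with full symmetry. For $P\in\mathbb Z[y_0,\ldots,y_r]$, set
$$T_P=\{n\geq1:\ P(n,a_1,\ldots,a_r)=0\text{ for some }a_1,\ldots,a_r\in[n]\}.$$
We write $\chi_T$ for the indicator function of a set $T$.

\begin{intro-sym}
Let $\operatorname{char}K=0$. From integer polynomials $P$ and $P'$ one can compute a $\Sym$-invariant chain of squarefree monomial ideals, generated in width $2$, such that $\reg R_n/I_n-\chi_{T_P}(n)$ and $\pd R_n/I_n-\chi_{T_{P'}}(n)$ are linear functions of $n\geq1$.
\end{intro-sym}

It follows that eventual linearity is undecidable for these chains as well (Corollary \ref{sym-undecidable}).

One step of our proof uses the work of Ficarra, Moradi and Muta \cite{FMM} on symbolic powers of complementary edge ideals. They combine Takayama's formula with Alexander duality to write each multigraded component of local cohomology as a Betti number of an auxiliary hypergraph, and they use the Taylor resolution to restrict the degrees that contribute. For third symbolic powers, they find that degrees with entries $0$ and $1$ bring the clique complex of the graph into the depth. We apply their hypergraph formula and Taylor argument to ideals for which these leave a single complex, of our choice, in control of both depth and regularity (Lemma \ref{inflation} and Proposition \ref{realize}). We then choose the complex so that its homology follows the runs of an automaton.

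The number of rows in our examples is large, and we make no claim about Conjecture \ref{conj} for $c=1$. The classification covers monomial ideals only, and it does not determine which linear summands can accompany a given error.

\section{Preliminaries}

This section fixes notation and collects the results that we quote. Our general references are \cite{HHBook,MS}. We set $\mathbb N=\{0,1,2,\ldots\}$.

\subsection{Local cohomology, depth, and regularity}

Let $S=K[x_1,\ldots,x_N]$, with graded maximal ideal $\mm$. For a finitely generated graded module $M\neq0$, we have
$$\depth M=\min\{i: H^i_\mm(M)\neq0\},\qquad \reg M=\max\{i+j: H^i_\mm(M)_j\neq0\},$$
and $\pd M=N-\depth M$. Let $\lambda\in\{\reg,\pd\}$, and set $\lambda(0)=-\infty$. For modules in disjoint sets of variables, $\lambda(M\otimes_KM')=\lambda(M)+\lambda(M')$. For an exact sequence $0\to M'\to M\to M''\to0$, we have
\begin{equation}\label{ses}
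\begin{gathered}
\lambda(M)\leq\max\{\lambda(M'),\lambda(M'')\},\\
\lambda(M)=\lambda(M'')\quad\text{if }\lambda(M'')>\lambda(M')+1.
\end{gathered}
\end{equation}

\subsection{Degree complexes}

We grade the augmented chain complex $C(\Delta)$ of a simplicial complex $\Delta$ by cardinality, and write
$$\HH_d(\Delta)=\widetilde H_{d-1}(\Delta;K).$$
With this grading, the chain complex of a join is the tensor product of the chain complexes of its factors. The full simplex on a set $X$ is denoted by $2^X$. Elements of the ground set of a complex need not be faces.

For $\ba\in\mathbb Z^N$, let $\supp_-\ba=\{i:a_i<0\}$ and $|\ba|=\sum a_i$. The \emph{degree complex} of a monomial ideal $I\subseteq S$ is
$$\Delta_\ba(I)=\{F\setminus\supp_-\ba:\ \supp_-\ba\subseteq F\subseteq[N],\ {\bf x}^\ba\notin IS[x_i^{-1}:i\in F]\}.$$

\begin{thm}[Takayama {\cite[Theorem 1]{Ta}}]\label{takayama}
For all $i$ and $\ba$, we have $\dim_KH^i_\mm(S/I)_\ba=\dim_K\HH_{i-|\supp_-\ba|}(\Delta_\ba(I))$.
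\end{thm}

For a squarefree monomial ideal $J\subseteq K[x_i:i\in U]$, the dual form of Hochster's formula \cite[Theorem 1.34]{MS} reads
\begin{equation}\label{hochster}
\beta_{p,U}(J)=\dim_K\HH_p\bigl(\{F\subseteq U:\ {\bf x}_{U\setminus F}\in J\}\bigr),
\end{equation}
where ${\bf x}_C=\prod_{i\in C}x_i$.

Let $I=\bigcap_{C\in\mathcal C}Q_C$, where $\mathcal C$ is a family of subsets of $[N]$ and $Q_C$ is a monomial ideal primary to $(x_i:i\in C)$. Put $U=[N]\setminus\supp_-\ba$. Let $\mathcal H_\ba$ be the hypergraph on $U$ whose edges are the sets $C\in\mathcal C$ with $C\subseteq U$ and $\prod_{i\in C}x_i^{a_i}\notin Q_C$. Let $I(\mathcal H_\ba)$ be the ideal generated by the monomials ${\bf x}_C$ of these edges. The next lemma is \cite[Lemma 3.1]{FMM}, stated for arbitrary primary components.

\begin{lemma}\label{hyper}
We have $\dim_KH^i_\mm(S/I)_\ba=\beta_{i-|\supp_-\ba|,\,U}(I(\mathcal H_\ba))$.
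\end{lemma}
\begin{proof}
Let $F\supseteq\supp_-\ba$. The ideal $Q_CS[x_i^{-1}:i\in F]$ fails to contain ${\bf x}^\ba$ if and only if $C\cap F=\emptyset$ and $C$ is an edge of $\mathcal H_\ba$. Hence $\Delta_\ba(I)=\{F\subseteq U:{\bf x}_{U\setminus F}\in I(\mathcal H_\ba)\}$. Now apply Theorem \ref{takayama} and (\ref{hochster}).
\end{proof}

\subsection{Invariant chains and words}\label{words}

We identify a monomial of $R_n$ with the word of length $n$ whose letters are the exponent vectors, in $\mathbb N^c$, of its columns. Write $u\preceq w$ if $u$ is obtained from $w$ by deleting letters and decreasing entries. For an $\Inc$-invariant chain of monomial ideals, the words outside the ideals, together with the empty word, form a downset $L$ for $\preceq$. Conversely, for any downset $L$, let $M_n(L)$ be the quotient of $R_n$ whose monomial basis consists of the words of length $n$ in $L$.

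By Higman's lemma \cite{Hi}, the order $\preceq$ is a well-quasi-order. Hence the complement of a downset has finitely many minimal words, and there is no infinite strictly descending chain of downsets. In particular, for each $L$ there is an integer $e\geq1$ such that membership in $L$ is unaffected when entries larger than $e$ are replaced by $e$.

\subsection{Matrices computable in linear space}\label{matrices}

A sequence $(A_n)_{n\geq1}$ of integer matrices is \emph{computable in linear space} if a deterministic Turing machine, using $O(n)$ cells in all, computes from $n$ the dimensions of $A_n$, and from $n,i,j$ the entry $A_n(i,j)$. Indices and entries are written in binary, so dimensions and entries are bounded by $2^{O(n)}$. Such sequences are closed under sums, products and transposition, because a sum of $2^{O(n)}$ terms can be accumulated in $O(n)$ cells.

The class $\SK$ consists of the sets $\{n:\det A_n=0\text{ in }K\}$, where $(A_n)$ is a sequence of square matrices computable in linear space. Taking $1\times1$ matrices with entries $0$ and $1$ shows that $\SK$ contains every set decidable in space $O(n)$.

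\section{Growth of regularity and projective dimension}

Here we obtain the necessary conditions in Theorem \ref{main}. The first one is proved by induction on colon ideals in the first column, a technique used for chains in \cite{NR,LNNR1,LN}.

\begin{thm}\label{bounded}
Let $(I_n)$ be an $\Inc$-invariant chain of proper monomial ideals, and let $\lambda\in\{\reg,\pd\}$. Then $\lambda(R_n/I_n)=\alpha n+O(1)$ for some $\alpha\in\mathbb N$.
\end{thm}
\begin{proof}
We show that, for every downset $L$, either $M_n(L)=0$ for $n\gg0$, or $\lambda(M_n(L))=\alpha n+O(1)$ with $\alpha\in\mathbb N$. By Noetherian induction, we may assume this for all downsets properly contained in $L$. If $M_n=M_n(L)$ vanishes for one $n$, it vanishes for all larger $n$. So we may assume that it never vanishes.

For a letter $a\in\mathbb N^c$, let $L_a=\{w:aw\in L\}$. This is a downset contained in $L$, and $L_b\subseteq L_a$ whenever $a\leq b$. By Section \ref{words}, only finitely many distinct $L_a$ occur.

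Take the minimal multigraded free resolution of $M_n$, and extract the part of degree $a$ in the first column. This is a free resolution of $M_{n-1}(L_a)$ over the remaining columns. Its generators come from generators of the original resolution by forgetting the degree in the first column. Therefore
\begin{equation}\label{slice}
\lambda(M_{n-1}(L_a))\leq\lambda(M_n).
\end{equation}

Let $N_n\subseteq M_n$ be the submodule spanned by the words $aw$ with $L_a\neq L$. Let $A$ be the quotient of $R_1$ with basis $\{a:L_a=L\}$. We have an exact sequence
$$0\to N_n\to M_n\to A\otimes_KM_{n-1}\to0.$$
Order the distinct downsets $L'=L_a\neq L$ by a linear extension of inclusion. This gives a filtration of $N_n$ with factors $A_{L'}\otimes_KM_{n-1}(L')$, where $A_{L'}$ is the subquotient of $R_1$ with basis $\{a:L_a=L'\}$. The modules $A_{L'}$ are finitely generated and do not depend on $n$.

If all $M_n(L')$ vanish for $n\gg0$, then $\lambda(M_n)=\lambda(M_{n-1})+\lambda(A)$ for $n\gg0$, and we are done. Otherwise, let $\alpha$ be the largest slope among the $L'$. By (\ref{ses}) and (\ref{slice}), there are $C$ and $n_0$ such that
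$$\lambda(N_n)\leq\alpha n+C\quad\text{and}\quad\lambda(M_n)\geq\alpha n-C\qquad\text{for }n\geq n_0.$$
Put $\varepsilon_n=\lambda(M_n)-\alpha n$.

{\bf Case 1.} Suppose that $\lambda(A)\leq\alpha$. Then (\ref{ses}) gives $\varepsilon_n\leq\max\{C,\varepsilon_{n-1}\}$ for $n>n_0$. Hence $\varepsilon_n$ is bounded.

{\bf Case 2.} Suppose that $\lambda(A)>\alpha$. If $\varepsilon_n\leq C+1$ for all $n\geq n_0$, we are done. Otherwise $\varepsilon_{n-1}>C+1$ for some $n>n_0$. Then $\lambda(A\otimes M_{n-1})>\lambda(N_n)+1$. By (\ref{ses}), we get $\lambda(M_n)=\lambda(M_{n-1})+\lambda(A)$, and so $\varepsilon_n>\varepsilon_{n-1}$. The argument can be repeated for all larger $n$. Thus $\lambda(M_n)$ is eventually linear with slope $\lambda(A)$.
\end{proof}

To locate the error term, we need to detect homology by a single determinant. In characteristic zero the combinatorial Laplacian does this. For arbitrary fields we insert weights, following an idea of Mulmuley \cite{Mul}.

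\begin{lemma}\label{laplace}
Let $(D_n)$ and $(E_n)$ be computable in linear space, with $E_nD_n=0$. Then $\{n:\ker E_n\neq\im D_n\text{ over }K\}$ belongs to $\SK$.
\end{lemma}
\begin{proof}
We drop the index $n$. Let $m\geq1$ be an upper bound, of size $2^{O(n)}$, for the dimensions of $D$ and $E$. Extend scalars to $K(x)$, and give each of the three spaces the form $\langle u,v\rangle=\sum_ix^iu_iv_i$.

This form is nondegenerate on every subspace defined over $K$. Indeed, let the rows of a matrix $Y$ over $K$ be a basis of the subspace. By the Cauchy--Binet formula, the Gram determinant is
$$\sum_J(\det Y_J)^2\,x^{\sum_{j\in J}j}.$$
Among the sets $J$ of columns with $\det Y_J\neq0$, the greedy one is the only one with least sum. So the determinant is nonzero.

Let $D^*$ and $E^*$ be the adjoints, and let $\Omega=DD^*+E^*E$. The middle space is the direct sum
$$\im D\ \oplus\ \bigl(\ker E\cap(\im D)^\perp\bigr)\ \oplus\ (\ker E)^\perp.$$
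On the three summands, $\Omega$ acts as $DD^*$, $0$ and $E^*E$, respectively, and it preserves each of them. The first and last maps are injective, because $\im D$, $\ker D$, $\im E$ and $\ker E$ are nondegenerate. Hence $\det\Omega=0$ if and only if $\ker E\neq\im D$.

The entries of $x^m\Omega$ are integer polynomials of degree at most $2m$, so its determinant has degree at most $2m^2$. Let $\ell=3$ if $\operatorname{char}K=2$, and $\ell=2$ otherwise. A primitive $\ell^k$-th root of unity has degree at least $\ell^k/\kappa$ over the prime field, where $\kappa$ depends only on $K$. One can take $\kappa=2$ in characteristic $0$. In characteristic $p$, the degree is the order of $p$ modulo $\ell^k$, and one can take $\kappa=p^2-1$.

Choose the least $k$ with $\ell^k>2\kappa m^2$. In $x^m\Omega$, substitute for $x$ the companion matrix $\Theta$ of the $\ell^k$-th cyclotomic polynomial. The resulting square integer matrix $A$ has determinant $\prod_\theta\det(\theta^m\Omega(\theta))$ in $K$, where $\theta$ runs over the primitive $\ell^k$-th roots of unity. By the choice of $k$, this vanishes if and only if $\det\Omega=0$.

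Finally, the cyclotomic polynomial is $\sum_{s=0}^{\ell-1}x^{s\ell^{k-1}}$. So the entries of $\Theta^r$ lie in $\{0,\pm1\}$ and are obtained by arithmetic modulo $\ell^k=2^{O(n)}$. Hence the matrices $A$ are computable in linear space.
\end{proof}

\begin{prop}\label{levels}
Let $(I_n)$ be an $\Inc$-invariant chain of proper monomial ideals, and let $\lambda\in\{\reg,\pd\}$. For all $\alpha,t\in\mathbb Z$, the set $\{n:\lambda(R_n/I_n)\geq\alpha n+t\}$ belongs to $\SK$.
\end{prop}
\begin{proof}
Let $L$ and $e$ be as in Section \ref{words}. If an entry of $\ba$ is at least $e$, then $\Delta_\ba(I_n)$ is a cone or is void. Replacing negative entries by $-1$ does not change $\Delta_\ba(I_n)$ and does not decrease $|\ba|$. So it suffices to consider $\ba\in\{-1,\ldots,e-1\}^{cn}$.

Call a pair $(\ba,i)$ with $0\leq i\leq cn$ \emph{relevant} if $i+|\ba|\geq\alpha n+t$ when $\lambda=\reg$, and if $cn-i\geq\alpha n+t$ when $\lambda=\pd$. By Theorem \ref{takayama}, the integer $n$ lies in the given set if and only if $\HH_{i-|\supp_-\ba|}(\Delta_\ba(I_n))\neq0$ for some relevant pair. Let $D_n$ and $E_n$ be the direct sums, over all relevant pairs, of the boundary maps into and out of this homological degree.

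A set $F$ disjoint from $\supp_-\ba$ is a face of $\Delta_\ba(I_n)$ if and only if the word obtained from $\ba$ by placing $e$ in the positions $F\cup\supp_-\ba$ lies in $L$. This is tested in space $O(n)$ against the finitely many minimal words outside $L$. The triples $(\ba,i,F)$ have $O(n)$ bits, so they can be enumerated and counted in linear space. Hence Lemma \ref{laplace} applies.
\end{proof}

\section{Classification of the regularity and projective dimension functions}

We now prove that the conditions of the previous section are sufficient. We first pass from complexes to ideals, then from linear maps to complexes, and finally from automata to linear maps.

The first lemma uses the expansion of a monomial ideal in the sense of Bayati and Herzog \cite{BH}, with all variables squared.

\begin{lemma}\label{inflation}
Let $\Delta$ be a nonvoid simplicial complex on $V$, and let $h\geq1$. In $S=K[z_{v,k}:v\in V,\ k\in[h]]$, set $P_v=(z_{v,1}^2,\ldots,z_{v,h}^2)$ and
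$$I=\bigcap_{G\text{ facet of }\Delta}\ \sum_{v\notin G}P_v.$$
Then
$$\depth S/I=\min\{d+h|F|\},\qquad\reg S/I=h|V|+\max\{d-h|F|\},$$
where $(F,d)$ runs over the pairs with $F\in\Delta$ and $\HH_d(\link_\Delta F)\neq0$.
\end{lemma}
\begin{proof}
The component indexed by $G$ is primary, with support $C_G=(V\setminus G)\times[h]$. The set $C_G$ is an edge of $\mathcal H_\ba$ if and only if all entries of $\ba$ on $C_G$ are $0$ or $1$.

Suppose that $H^i_\mm(S/I)_\ba\neq0$. By Lemma \ref{hyper} and the Taylor resolution, $U$ is the union of a nonempty family of edges of $\mathcal H_\ba$. Hence there is a face $F\in\Delta$ such that $\ba$ is negative on $F\times[h]$ and takes values in $\{0,1\}$ elsewhere.

Now let $F$ be any face, and let $\ba$ have this form. The edges of $\mathcal H_\ba$ are the sets $C_G$ with $G\supseteq F$. So $I(\mathcal H_\ba)$ is obtained from the ideal
$$({\bf y}_{V\setminus G}:\ G\supseteq F)\subseteq K[y_v:v\notin F]$$
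by the substitution $y_v\mapsto\prod_kz_{v,k}$. This substitution is flat and carries a minimal resolution to a minimal resolution. By Lemma \ref{hyper} and (\ref{hochster}), we obtain
$$\dim_KH^{d+h|F|}_\mm(S/I)_\ba=\dim_K\HH_d(\link_\Delta F).$$
The largest value of $|\ba|$ for a given $F$ is $h|V|-2h|F|$. Both formulas follow.
\end{proof}

Our complexes are built over graphs, in the manner of a graph of spaces. Let $X$ and $Y$ be disjoint finite sets with $|X|\geq3$. Suppose that, for each $n\geq1$, we are given a nonvoid complex $\Gamma_n$ of dimension at most one on $Y\times[n]$. Suppose also that we are given nonvoid complexes $B_{\rho,l}$ on $X$, called \emph{fibers}, for $\rho\in\Gamma_n$ and $l\in[n]$, with $B_{\emptyset,l}=2^X$. Set
$$\Delta_n=\Bigl\{\rho\cup\bigcup_{l\in[n]}(\tau_l\times\{l\}):\ \rho\in\Gamma_n,\ \tau_l\in B_{\rho,l}\Bigr\}.$$
We call these data a \emph{diagram} if the following conditions hold:
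\begin{enumerate}
\item[(D1)] $B_{\rho,l}\subseteq B_{\rho',l}$ whenever $\rho'\subseteq\rho$.
\item[(D2)] $\HH_d(B_{\rho,l})=0$ for $d\neq2$.
\item[(D3)] For $n\geq2$, deleting a column from a face of $\Delta_n$, and renumbering the remaining columns in order, gives a face of $\Delta_{n-1}$.
\end{enumerate}
By (D1), $\Delta_n$ is a simplicial complex on $(X\cup Y)\times[n]$. A diagram has \emph{width $r$} if every nonface of $\Delta_n$ remains a nonface after deleting all but at most $r$ suitable columns. It is \emph{symmetric} if each $\Delta_n$ is stable under permutations of the columns.

Put $V_\rho=\bigotimes_l\HH_2(B_{\rho,l})$. The inclusions in (D1), with the signs of the simplicial boundary, define a map
$$\partial_n\colon\bigoplus_{\rho\in\Gamma_n,\ |\rho|=2}V_\rho\longrightarrow\bigoplus_{\rho\in\Gamma_n,\ |\rho|=1}V_\rho.$$

\begin{lemma}\label{homology}
For a diagram, the following statements hold.
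\begin{enumerate}
\item[\textup{(a)}] $\HH_{2n+2}(\Delta_n)\cong\ker\partial_n$ and $\HH_{2n+1}(\Delta_n)\cong\coker\partial_n$, and all other homology of $\Delta_n$ vanishes.
\item[\textup{(b)}] If $F\in\Delta_n$ and $\HH_d(\link_{\Delta_n}F)\neq0$, then
$$2n-2|F|\leq d\leq2n+2+|X||F|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Filter $C(\Delta_n)$ by $|\rho|$. The factor of level $k\in\{0,1,2\}$ is the direct sum, over the faces $\rho$ with $|\rho|=k$, of the complexes $\bigotimes_lC(B_{\rho,l})$ shifted by $k$. Level $0$ is acyclic. By (D2) and the K\"unneth formula, level $k\in\{1,2\}$ has homology $\bigoplus_{|\rho|=k}V_\rho$, concentrated in degree $2n+k$. The connecting map between these two levels is $\partial_n$.

(b) Let $F$ have components $\rho_0$ and $\tau_l$. Filter the chain complex of the link by the size of the part $\sigma$ of a face that lies in $Y\times[n]$. Each factor is a direct sum of complexes
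$$\bigotimes_lC(\link_{B_{\rho,l}}\tau_l),\qquad\rho=\rho_0\cup\sigma,$$
shifted by $|\sigma|\leq2$. A column with $\tau_l=\emptyset$ has homology only in degree $2$. There are at most $|F|$ other columns, and each has homology only in degrees between $0$ and $|X|$. The bounds follow.
\end{proof}

\begin{prop}\label{realize}
Consider a diagram of width $r\geq2$ in which the source and target of $\partial_n$ have the same dimension for all $n$. Let $T=\{n:\partial_n\text{ is not bijective}\}$. For each $(\epsilon,\epsilon')\in\{(1,0),(0,1)\}$, there is an $\Inc$-invariant chain of proper squarefree monomial ideals, generated in width $r$, such that
$$\reg R_n/I_n-\epsilon\chi_T(n)\quad\text{and}\quad\pd R_n/I_n-\epsilon'\chi_T(n)$$
are linear functions of $n\geq1$. If the diagram is symmetric, the chain is $\Sym$-invariant.
\end{prop}
\begin{proof}
Let $Z_0$ be the boundary of a triangle on $X$. We enlarge the diagram by new connected components of $\Gamma_n$.

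{\bf Case 1.} Suppose that $(\epsilon,\epsilon')=(1,0)$. Add an element $y_0$ to $Y$, and add isolated vertices $(y_0,j)$ for $j\in[n]$, with all fibers equal to $Z_0$. This adds a nonzero summand to $\coker\partial_n$ and leaves $\ker\partial_n$ unchanged.

{\bf Case 2.} Suppose that $(\epsilon,\epsilon')=(0,1)$. Add $y_0$ and $y_1$ to $Y$, and add edges $\{(y_0,j),(y_1,j)\}$ with all fibers equal to $Z_0$. Give their endpoints the fibers $2^X$. This adds a nonzero summand to $\ker\partial_n$ and leaves $\coker\partial_n$ unchanged.

In both cases (D1)--(D3) and symmetry are preserved. The width is also preserved, because a nonface containing a new vertex is detected in two columns. Let $d_n^-$ and $d_n^+$ be the least and greatest degrees in which the enlarged $\Delta_n$ has homology. By Lemma \ref{homology}(a),
$$(d_n^-,d_n^+)=\begin{cases}(2n+1,\ 2n+1+\chi_T(n))&\text{in Case 1},\\(2n+2-\chi_T(n),\ 2n+2)&\text{in Case 2}.\end{cases}$$

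Apply Lemma \ref{inflation} to $\Delta_n$ with $h=|X|+3$. We obtain an ideal $J_n$ in a polynomial ring $S_n$ with $n$ columns and $c_0=h|X\cup Y|$ rows. If $F\neq\emptyset$ and $\HH_d(\link F)\neq0$, then Lemma \ref{homology}(b) gives
$$d+h|F|\geq2n+2\qquad\text{and}\qquad d-h|F|\leq2n+1.$$
Hence both extrema in Lemma \ref{inflation} are attained at $F=\emptyset$, and
$$\reg S_n/J_n=c_0n+d_n^+,\qquad\pd S_n/J_n=c_0n-d_n^-.$$

The ideal $J_n$ is generated by the monomials $\prod_{v\in F}z_{v,k_v}^2$, where $F$ is a nonface of $\Delta_n$. By (D3), increasing maps of the columns send nonfaces to nonfaces, so the chain is $\Inc$-invariant. The claims on width and symmetry follow in the same way. Finally, replace each $z^2$ in these generators by $zz'$, using $c_0$ new rows. This polarization preserves the graded Betti numbers \cite[Corollary 1.6.3]{HHBook}, as well as invariance and width.
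\end{proof}

Linear maps are built into the fibers by the usual simplicial mapping cylinder.

\begin{lemma}\label{cylinder}
Let $Z,Z_1,\ldots,Z_r$ be pairwise disjoint wedges of $d,d_1,\ldots,d_r$ cycles, and let $G_i$ be an integer $d\times d_i$ matrix. If the cycles of each $Z_i$ are long enough, there is a complex $B$ that contains $Z,Z_1,\ldots,Z_r$ and deformation retracts onto $Z$, such that the inclusion $Z_i\subseteq B$ induces $G_i$ on $\HH_2$.
\end{lemma}
\begin{proof}
Map each cycle of $Z_i$ along a closed walk in $Z$ with the prescribed class, pausing at the base point if necessary. This gives simplicial maps $\varphi_i\colon Z_i\to Z$. Let $B$ be the union of $Z$ and the simplices on $\sigma\cup\varphi_i(\sigma)$ for $\sigma\in Z_i$. The $\varphi_i$ and the identity of $Z$ define a simplicial retraction $\varphi\colon B\to Z$. For each $\sigma\in B$, the set $\sigma\cup\varphi(\sigma)$ is a face. So the straight-line homotopy is a deformation retraction.
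\end{proof}

An \emph{automaton} consists of nonempty finite sets $Q$ of states and $\Sigma$ of symbols, together with the following data for each $t=(q,s)\in Q\times\Sigma$: a vector $v_t\in\mathbb Z^\Sigma$, a move $m_t\in\{-1,0,1\}$, and two states $p_t,p_t'$. A \emph{configuration} of length $n$ is a triple $(q,j,w)\in Q\times[n]\times\Sigma^n$.

The \emph{transition matrix} $\Lambda_n$ acts on the free module spanned by the configurations. On $(q,j,w)$, with $t=(q,w_j)$, it replaces the symbol $w_j$ by the linear combination $v_t$. It replaces $(q,j)$ by $(p_t,j+m_t)$ if $j+m_t\in[n]$, and by $(p_t',j)$ otherwise. The \emph{weight} of a run is the product of the coefficients along it.

The next lemma adapts the standard description of determinants by weighted paths; compare \cite{Va}.

\begin{lemma}\label{automaton}
Let $(A_n)$ be a sequence of square matrices computable in linear space. There is an automaton with $\det(1-\Lambda_n)=\det A_n$ for all $n\geq1$, in which $p_t\neq q$ and $p_t'\neq q$ for every $t=(q,s)$.
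\end{lemma}
\begin{proof}
If every $v_t$ is a basis vector, an automaton is a deterministic Turing machine on $n$ cells, which detects the ends of its tape through the states $p_t'$. By taking $\Sigma$ to be a product of tracks, it can carry out any computation that needs $O(n)$ cells. A step with $v_t=0$ aborts a run. A step in which $v_t$ is a sum of basis vectors makes a guess.

After adding an identity block, we may assume that $A_n$ has size $2^{kn}$, and that the entries of $A_n'=1-A_n$ have absolute value less than $2^{kn}$. Indices are then the possible contents of one track with $k$ bits per cell.

Consider first the following \emph{inner} procedure. It starts at the first cell, with an index $j$ on the first track and all other tracks blank. In one sweep it guesses an index $i$ and an integer $0\leq b<2^{kn}$. It computes $a=A_n'(i,j)$, and aborts unless $b<|a|$. Otherwise it makes one step whose coefficient is the sign of $a$, replaces $j$ by $i$, and finishes. The total weight of the runs that turn $j$ into $i$ is $A_n'(i,j)$. All these runs terminate, so they do not repeat a configuration and have length $2^{O(n)}$.

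We add a clock, in order to control the configurations that do not occur in these runs. It uses two new tracks, which the inner procedure does not touch. One holds marks. The other holds an $n$-digit counter, in a base so large that the runs above do not make it overflow. After each inner step, the automaton does the following:
\begin{enumerate}
\item It marks the current cell and sweeps to the left end.
\item It sweeps to the right end, adding one to the counter, and aborts on overflow.
\item It sweeps left to the first mark it meets, erases it, and resumes the inner procedure. It aborts if there is no mark.
\end{enumerate}
When the inner procedure finishes, the automaton sweeps to the right end. It then sweeps to the left end, blanking all tracks except the first, and enters a state $q_0$ that is entered in no other way. From $q_0$ it starts the inner procedure. Finally, we insert idle steps through new states, so that every step changes the state.

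Every sweep moves in one direction, and the counter increases between any two inner steps that are not separated by a visit to $q_0$. Hence no closed walk of configurations avoids $q_0$. So the block of $\Lambda_n$ on the configurations with state different from $q_0$ is nilpotent. Taking the Schur complement, we obtain
$$\det(1-\Lambda_n)=\det(1-\overline\Lambda_n),$$
where $\overline\Lambda_n$ is indexed by the configurations with state $q_0$ and records the total weights of runs up to the first return to $q_0$.

Call such a configuration \emph{clean} if the head is at the first cell and all tracks except the first are blank. A run from $q_0$ back to $q_0$ passes through the whole final sweep, so it ends in a clean configuration. Thus the rows of $\overline\Lambda_n$ at the other configurations vanish. Its block on the clean configurations is $A_n'$. Therefore $\det(1-\overline\Lambda_n)=\det(1-A_n')=\det A_n$.
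\end{proof}

\begin{lemma}\label{inc-diagram}
For an automaton as in Lemma \ref{automaton}, there is a diagram of width $5$ such that $\partial_n$ has the same kernel and cokernel, up to isomorphism, as $1-\Lambda_n$ over $K$.
\end{lemma}
\begin{proof}
Let $Z$ be a wedge of cycles indexed by $\Sigma$, so that $\HH_2(Z)=K^\Sigma$. For each $t\in Q\times\Sigma$, take a long cycle $Z_t$. For each state $q$, Lemma \ref{cylinder} gives a complex $B_q$ that deformation retracts onto $Z$ and contains
\begin{enumerate}
\item the cycle $Z_t$ with class $s$, for each $t=(q,s)$, and
\item the cycle $Z_t$ with class $v_t$, for each $t$ with $q\in\{p_t,p_t'\}$.
\end{enumerate}
No $t$ occurs in both lists, because every step changes the state. Let $X$ be the set of all vertices used, and let $Y=Q\sqcup(Q\times\Sigma)$.

The graph $\Gamma_n$ has vertex set $Y\times[n]$. For $t=(q,s)$, the vertex $(t,j)$ lies on two edges. The first joins it to $(q,j)$. The second joins it to $(p_t,j+m_t)$ if $j+m_t\in[n]$, and to $(p_t',j)$ otherwise. At a vertex $(q,j)$, all fibers are $B_q$. At a vertex $(t,j)$ and at its two edges, the fiber is $Z_t$ in column $j$ and $Z$ in the other columns. Conditions (D1) and (D2) are clear.

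To check (D3), let $F$ be a face with part $\rho$ in $Y\times[n]$, and delete column $l$. By (D1), we may first remove from $\rho$ its vertices in column $l$. If nothing remains of $\rho$, there is no condition to check. Otherwise, note that the deletion keeps equal columns equal and consecutive columns consecutive, and that a surviving first or last column remains first or last. So $\rho$ becomes a face of $\Gamma_{n-1}$, with the same fibers in the surviving columns.

Next we check the width. Let $F$ be a nonface. If $\rho\in\Gamma_n$, keep the columns of $\rho$ and one column $l$ with $\tau_l\notin B_{\rho,l}$. If $|\rho|\geq3$, keep the columns of three of its vertices. If $\rho$ is a pair that is not an edge, keep its columns, together with one column before them, one between them and one after them, whenever these exist. In each case a nonface remains.

Finally, $\bigoplus_{q,j}V_{(q,j)}$ is the space $W$ spanned by the configurations. For $t=(q,s)$, the space $V_{(t,j)}$ has a basis indexed by the configurations $(q,j,w)$ with $w_j=s$. Hence $\bigoplus_{t,j}V_{(t,j)}$ is a second copy of $W$. Orient all edges towards the vertices $(t,j)$. Then $\partial_n$ is the map
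$$W\oplus W\to W\oplus W,\qquad(\xi,\eta)\mapsto(\xi+\eta,\ -\xi-\Lambda_n\eta).$$
Its kernel and cokernel are isomorphic to those of $1-\Lambda_n$.
\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
Let $K$ be any field and let $f,g\colon\mathbb Z_{>0}\to\mathbb Z$. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(a)}] There is an $\Inc$-invariant chain of proper monomial ideals such that $\reg R_n/I_n-f(n)$ and $\pd R_n/I_n-g(n)$ are linear functions of $n\geq1$.
\item[\textup{(b)}] There is such a chain that consists of squarefree monomial ideals and is generated in width $5$.
\item[\textup{(c)}] There are $\alpha,\beta\in\mathbb Z$ such that $f(n)-\alpha n$ and $g(n)-\beta n$ are bounded, and the sets $\{n: f(n)\geq\alpha n+t\}$ and $\{n: g(n)\geq\beta n+t\}$ belong to $\SK$ for all $t\in\mathbb Z$.
\end{enumerate}
\end{thm}
\begin{proof}
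(b) $\Rightarrow$ (a) is clear, and (a) $\Rightarrow$ (c) follows from Theorem \ref{bounded} and Proposition \ref{levels}.

(c) $\Rightarrow$ (b) Up to a constant, $f(n)-\alpha n$ is a finite sum of indicator functions of its superlevel sets. The same holds for $g(n)-\beta n$. For each of these sets $T\in\SK$, Lemmas \ref{automaton} and \ref{inc-diagram} give a diagram of width $5$ in which the source and target of $\partial_n$ have the same dimension, and $\partial_n$ fails to be bijective exactly for $n\in T$. Apply Proposition \ref{realize}, with $(\epsilon,\epsilon')=(1,0)$ for the sets coming from $f$ and with $(0,1)$ for those coming from $g$. Place the resulting chains in disjoint sets of rows and take their sum. Since $\reg$ and $\pd$ are additive on tensor products, this chain has the required properties.
\end{proof}

\begin{cor}\label{primes}
Any two bounded integer-valued functions computable in space $O(n)$ occur, up to linear summands, as the regularity and the projective dimension of one $\Inc$-invariant chain of squarefree monomial ideals. In particular, both parts of Conjecture \ref{conj} fail over every field, even with ``quasi-linear'' in place of ``linear''.
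\end{cor}
\begin{proof}
The superlevel sets of such functions are decidable in space $O(n)$, so Theorem \ref{main} applies. A linear function plus $\chi_T$ is eventually quasi-linear only if $T$ is eventually periodic. The set of primes and the set of squares are decidable in space $O(n)$, and neither is eventually periodic.
\end{proof}

\begin{cor}\label{undecidable}
Let $K$ be any field and let $\lambda\in\{\reg,\pd\}$. Consider $\Inc$-invariant chains generated in width $5$, given by $c$ and a squarefree monomial ideal $I_5\subseteq R_5$.
\begin{enumerate}
\item[\textup{(a)}] No algorithm decides whether $\lambda(R_n/I_n)$ is eventually linear, and none decides whether it is eventually quasi-linear.
\item[\textup{(b)}] No algorithm computes, for those chains for which $\lambda(R_n/I_n)$ is eventually linear, an index from which it is linear.
\end{enumerate}
\end{cor}
\begin{proof}
Given a Turing machine $\mathcal M$, let $T$ be the set of all $n$ such that $\mathcal M$ halts on the empty input within $n$ steps. Let $T'$ be the set of squares in $T$. Both sets are decidable in space $O(n)$, by procedures that can be written down from $\mathcal M$. The constructions in Lemmas \ref{automaton} and \ref{inc-diagram} and in Proposition \ref{realize} are effective. So from $\mathcal M$ we can compute $c$ and $I_5$ for a chain in which $\lambda(R_n/I_n)$ is a linear function plus $\chi_{T'}$, and likewise for $\chi_T$.

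(a) The function for $T'$ is linear if $\mathcal M$ does not halt. If $\mathcal M$ halts, it is not eventually quasi-linear. So either algorithm would solve the halting problem.

(b) The function for $T$ is always eventually linear. If it is linear from $n_0$ on, then $\chi_T$ is constant from $n_0$ on. Hence $\mathcal M$ halts if and only if it halts within $n_0$ steps, which again would solve the halting problem.
\end{proof}

\section{Chains invariant under the symmetric groups}

The head of an automaton moves between consecutive columns, and this is incompatible with $\Sym$-invariance. We therefore replace automata by tensor powers of matrices.

A \emph{pencil} is a list of $r\geq1$ pairs $(C_i,G_i)$ of integer matrices, where all $C_i$ have size $m\times m$ and all $G_i$ have size $d\times d$. It defines the matrices
$$\Phi_n=\sum_{i=1}^rC_i\otimes G_i^{\otimes(n-1)},\qquad n\geq1.$$

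\begin{lemma}\label{sym-diagram}
For every pencil there is a symmetric diagram of width $2$ in which the source and target of $\partial_n$ have the same dimension, and $\partial_n$ is bijective if and only if $\Phi_n$ is invertible over $K$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the complete bipartite graph on $Y=\{u,u'\}\cup\{v_1,\ldots,v_r\}$. Let $\Gamma_n$ be the disjoint union of one copy of $\Gamma$ in each column. For a nonempty face $\rho$ of the copy in column $j$, the fiber will be a complex $W_\rho$ in column $j$ and a complex $B_\rho$ in every other column.

At $v_i$ and at its two edges, let $W_\rho=W_i$ and $B_\rho=B_i$ be wedges of $m$ and $d$ long cycles, respectively. Using Lemma \ref{cylinder}, choose the fibers at $u$ and $u'$ as follows.
\begin{enumerate}
\item The complex $W_u$ has homology $(K^m)^r/K^m$, the quotient by the diagonal, and $W_i\subseteq W_u$ induces the $i$-th coordinate map $\iota_i$.
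\item The complex $W_{u'}$ has homology $K^m$, and $W_i\subseteq W_{u'}$ induces $C_i$.
\item The complexes $B_u$ and $B_{u'}$ have homology $K^d$. The inclusion $B_i\subseteq B_u$ induces the identity, and $B_i\subseteq B_{u'}$ induces $G_i$.
\end{enumerate}
Conditions (D1)--(D3) and symmetry are immediate. A nonface either has vertices of $Y\times[n]$ in two columns, or is detected by the column of $\rho$ and at most one other column. So the diagram has width $2$.

The map $\partial_n$ is a direct sum of $n$ isomorphic maps, one for each copy of $\Gamma$. Put $E=K^m\otimes(K^d)^{\otimes(n-1)}$, and orient the edges towards the $v_i$. Each summand is then the map $E^r\oplus E^r\to E^r\oplus(E^r/E)\oplus E$ given by
$$(\xi_i,\eta_i)_i\longmapsto\Bigl((\xi_i+\eta_i)_i,\ -\sum_i\iota_i\xi_i,\ -\sum_i(C_i\otimes G_i^{\otimes(n-1)})\eta_i\Bigr).$$
Both sides have dimension $2r\dim E$. An element lies in the kernel exactly when all $\xi_i$ equal one vector $\xi$, all $\eta_i$ equal $-\xi$, and $\Phi_n\xi=0$.
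\end{proof}

Eigenvalues of tensor powers are exponential in the multiplicities of the factors. To obtain polynomials, we use the identity $\int_0^1t^{a-1}\,dt=1/a$ and the fact that integration over $[0,1]$ is invariant under halving the interval. Inverses are then removed by the standard linearization of noncommutative rational expressions; see \cite{Cohn}.

\begin{lemma}\label{diophantine}
From $P\in\mathbb Z[y_0,\ldots,y_r]$ one can compute a pencil such that $T_P=\{n:\det\Phi_n=0\}$.
\end{lemma}
\begin{proof}
We may use rational matrices, since clearing denominators multiplies each $\Phi_n$ by a nonzero scalar. Write $k=n-1$.

Let $V$ be the rational vector space with basis $\{0,1\}^r$. For $1\leq i\leq r$, let $\pi_i$ be the coordinate projection onto the basis vectors whose $i$-th entry is $1$. Let $\pi_0$ be the identity. Let $\mathcal A$ be the $\mathbb Q$-span of the sequences $(G^{\otimes k})_{k\geq0}$, where $G$ is an endomorphism of $V\otimes\mathbb Q^2$. This is an algebra, and a square matrix over $\mathcal A$ is a rational pencil.

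Let $\mathcal R$ be the set of sequences $u\Psi^{-1}v$, where $u$ is a row over $\mathcal A$, $v$ is a column over $\mathcal A$, and $\Psi$ is a square matrix over $\mathcal A$ that is invertible for every $k$. It contains $\mathcal A$ and is closed under sums, by using block diagonal matrices. It is closed under products because
$$u\Psi^{-1}v\cdot u'\Psi'^{-1}v'=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}\Psi&-vu'\\0&\Psi'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.$$
Moreover, $u\Psi^{-1}v$ is singular for a given $k$ if and only if $\left(\begin{smallmatrix}\Psi&v\\u&0\end{smallmatrix}\right)$ is. So it suffices to find an element of $\mathcal R$ that is singular exactly for $n\in T_P$.

Let $e_0,e_1$ be the basis of $\mathbb Q^2$, and put $\gamma(t)=e_0+te_1$. Define endomorphisms $h_0,h_1,\varepsilon$ of $\mathbb Q^2$ by
$$h_0\gamma(t)=\gamma(t/2),\qquad h_1\gamma(t)=\gamma((1+t)/2),\qquad\varepsilon\gamma(t)=e_0.$$
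Set $\eta=(1\otimes\varepsilon)^{\otimes k}$ and
$$\Xi=1-\tfrac12(1\otimes h_0)^{\otimes k}-\tfrac12(1\otimes h_1)^{\otimes k}+\eta\ \in\mathcal A.$$
The operator $\eta$ is a projection onto $V^{\otimes k}\otimes e_0^{\otimes k}$. The operator $\Xi$ is triangular with respect to the number $b$ of factors $e_1$ in a basis tensor. Its diagonal entry is $1$ for $b=0$ and $1-2^{-b}$ for $b\geq1$. Hence $\Xi$ is invertible for every $k$.

The vector $\mu=\int_0^1\gamma(t)^{\otimes k}\,dt$ is fixed by $\frac12(h_0^{\otimes k}+h_1^{\otimes k})$, and $\varepsilon^{\otimes k}\mu=e_0^{\otimes k}$. Therefore
$$\Xi^{-1}(x\otimes e_0^{\otimes k})=x\otimes\mu\qquad\text{for all }x\in V^{\otimes k}.$$

Define an endomorphism $\kappa_i$ of $V\otimes\mathbb Q^2$ by $\kappa_i(x\otimes\gamma(t))=(1-\pi_i+t\pi_i)x\otimes e_0$, and set
$$Y_i=\kappa_i^{\otimes k}\,\Xi^{-1}\eta\in\mathcal R.$$
Each $Y_i$ vanishes on $\ker\eta$. Let $x\in V^{\otimes k}$ be a basis tensor with exactly $a_i-1$ factors in the image of $\pi_i$. Then $Y_i$ multiplies $x\otimes e_0^{\otimes k}$ by $\int_0^1t^{a_i-1}\,dt=1/a_i$. Here $a_0=n$, and every tuple $(a_1,\ldots,a_r)\in[n]^r$ occurs for some $x$.

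Let $\widetilde P=(y_0\cdots y_r)^{e}P(1/y_0,\ldots,1/y_r)$, where $e$ is at least the degree of $P$. The element
$$\eta\,\widetilde P(Y_0,\ldots,Y_r)+1-\eta\in\mathcal R$$
is the identity on $\ker\eta$. On $\im\eta$ it is diagonal, with entries $(na_1\cdots a_r)^{-e}P(n,a_1,\ldots,a_r)$. It is therefore singular exactly when $n\in T_P$.
\end{proof}

\begin{thm}\label{sym-main}
Let $\operatorname{char}K=0$. From integer polynomials $P$ and $P'$ one can compute a $\Sym$-invariant chain of squarefree monomial ideals, generated in width $2$, such that $\reg R_n/I_n-\chi_{T_P}(n)$ and $\pd R_n/I_n-\chi_{T_{P'}}(n)$ are linear functions of $n\geq1$.
\end{thm}
\begin{proof}
Lemmas \ref{diophantine} and \ref{sym-diagram} give symmetric diagrams of width $2$ for $T_P$ and $T_{P'}$. Apply Proposition \ref{realize} with $(\epsilon,\epsilon')=(1,0)$ to the first and with $(0,1)$ to the second. Take the sum of the two chains in disjoint rows. All steps are effective.
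\end{proof}

For example, $P=y_0-(y_1+1)(y_2+1)$ gives a $\Sym$-invariant chain whose regularity exceeds a linear function by one exactly when $n$ is composite.

\begin{cor}\label{sym-undecidable}
Let $\operatorname{char}K=0$ and $\lambda\in\{\reg,\pd\}$. For $\Sym$-invariant chains of squarefree monomial ideals generated in width $2$, it is undecidable whether $\lambda(R_n/I_n)$ is eventually linear, and it is undecidable whether it is eventually quasi-linear.
\end{cor}
\begin{proof}
Given $P_0\in\mathbb Z[y_1,\ldots,y_r]$, set $P=P_0^2+(y_0-y_{r+1}^2)^2$. If $P_0$ has no zero in positive integers, then $T_P=\emptyset$. Otherwise $T_P$ consists of squares and contains all sufficiently large ones. Apply Theorem \ref{sym-main} with $P'=P$. The function $\lambda(R_n/I_n)$ is linear in the first case and is not eventually quasi-linear in the second. By the negative solution of Hilbert's tenth problem \cite{Ma}, no algorithm decides whether an integer polynomial has a zero in positive integers.
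\end{proof}

The proof of Lemma \ref{diophantine} requires characteristic zero. We do not know whether Corollary \ref{sym-undecidable} holds in positive characteristic.

\end{document}
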